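\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Atmospheric Mass Splitting in Three Generations of Neutrinos\\
with Arbitrary Mixing and Matter Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In view of the percent-level accuracy of $\nu_\mu$ disappearance
experiments, we have examined how far a two-generation value of $\Delta m^2$
can differ from the true one when three neutrinos cross matter of unknown
density. It is shown that the effective two-generation phase lies in an
explicit interval that does not depend on the density profile. The bound
holds for arbitrary mixing and keeps both mass splittings, with no expansion.
It is optimal for $\Delta m^2_{21}=0$ and remains so through first order in
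$\Delta m^2_{21}$. For $\Delta m^2_{21}=0$ and $|U_{e3}|^2<1/9$, the splitting
read from the first dip lies between $2/(3-\sqrt{1-8\tan^2\theta_{13}})$ and
$1$ times the true one. The lower factor is $0.955$ for the measured
$\theta_{13}$, whereas for threefold maximal mixing matter can halve the
apparent splitting.
\end{abstract}
\maketitle

\section{Introduction}

The atmospheric mass splitting is read from the disappearance of muon
neutrinos, which closely follows the two-generation formula
\begin{equation}
P(\nu_\mu\to\nu_\mu)=1-\sin^22\vartheta\,\sin^2\frac{\Delta m^2L}{4E}\;.
\label{two}
\end{equation}
Its comparison with reactor measurements, at the percent level, now enters
the determination of the mass ordering \cite{nufit7}. Corrections to
Eq.~(\ref{two}) from the third neutrino and from the Earth must therefore be
under control.

Giunti, Kim and Kim \cite{GKK} found that the values of $\Delta m^2$ obtained
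with two generations survive when three neutrinos are maximally mixed. Their
atmospheric analysis used vacuum probabilities and neglected
$\Delta m^2_{21}$. Matter effects were later shown to be present in that
scheme \cite{FLMS}, and to multiply the splitting by $2/3$ at high energy
\cite{HPS}. The scheme itself is now excluded, since
$|U_{e3}|^2\simeq0.022$ \cite{nufit6}.

For general mixing in vacuum, the appropriate splitting is the
$\Delta m^2_{\mu\mu}$ of Nunokawa, Parke and Zukanovich Funchal \cite{NPZ}.
Minakata has recently shown that its $L/E$-dependent version is exact, and has
extended it to uniform matter \cite{Min26}; an earlier perturbative treatment
is in Ref.~\cite{Min17}. Denton and Parke \cite{DP} found numerically, at
constant density, that matter moves the first minimum by less than $0.3\%$ in
accelerator experiments. They left aside the atmospheric case, where the
effect is larger. Cerrone and Grassi \cite{CG} treat that case numerically,
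and give a formula valid above the resonance at leading order in
$\sin^2\theta_{13}$. Each of these results refers to a specified density.

One may then ask how much of the two-generation value is guaranteed when
nothing is assumed about the density. In this work we answer this question for
arbitrary mixing, including resonant and non-adiabatic propagation. The main
result is the two-sided bound (\ref{main}), together with its optimality.

Our tool is the Mandelstam--Tamm inequality \cite{MT}, in a form with a moving
reference state (see Ref.~\cite{PF}). The usual inequality has been applied to
neutrinos before \cite{BFP}. It says that oscillations cannot be too fast, and
our upper bound in the first period is essentially that statement. We show
that a reference state which winds in the $\nu_\mu$--$\nu_\tau$ plane also
prevents them from being too slow, and gives bounds in later periods. For
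$\Delta m^2_{21}=0$ the evolution reduces to a two-level control problem whose
reachable sets are known \cite{control}, and that special case could also be
extracted from those works. With both splittings there is no such reduction.
We know of no earlier two-sided bound on $\Delta m^2$ of this kind in either
case.

\section{Three Neutrinos in Matter}

Let $x\in[0,1]$ be the fraction of the path travelled. The propagator
$S(x,y)$ from $y$ to $x$ obeys $i\partial_xS=H(x)S$, with
\begin{equation}
H(x)=M+v(x)\ket e\bra e\;,\qquad
M=\frac{L}{2E}\,U\,\mathrm{diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger\;.
\label{H}
\end{equation}
Here $v=\sqrt2\,G_FN_eL$, but we allow $v(x)$ to be any real integrable
function. For antineutrinos $U\to U^*$ and $v\to-v$. For the inverted ordering
we replace $H$ by $-H^*$, which only conjugates the amplitudes. We write
$S=S(1,0)$, $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

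Let $\ket a$ and $\ket b$ be the eigenvectors of the $\mu$--$\tau$ block of
$M$. After subtracting a multiple of the identity from $M$, their eigenvalues
are $0$ and $D$. With a suitable choice of phases,
\begin{equation}
M\ket a=g_a\ket e\;,\qquad M\ket b=D\ket b+g_b\ket e\;,\qquad
\ket\mu=c\ket a+s\ket b\;,
\label{basis}
\end{equation}
where $c,s\ge0$, $c^2+s^2=1$, and $g_a$, $g_b$ are complex. We assume $D>0$
and $s>0$. In the standard parametrization,
\begin{equation}
D=\frac{L}{2E}\sqrt{(c_{13}^2\Delta m^2_{ee}-\cos2\theta_{12}\,
\Delta m^2_{21})^2+(s_{13}\sin2\theta_{12}\,\Delta m^2_{21})^2}\;,
\end{equation}
with $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$. The coupling
$|g_a|\simeq s_{12}c_{12}\Delta m^2_{21}L/(2Ec_{13})$ is of first order in the
solar splitting. For $\Delta m^2_{21}=0$,
\begin{equation}
g_a=0\;,\quad |g_b|=s_{13}c_{13}t\;,\quad D=c_{13}^2t\;,\quad s=s_{23}\;,
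\qquad t\equiv\frac{|\Delta m^2_{31}|L}{2E}\;.
\label{oms}
\end{equation}

The survival amplitude $Z=\bra\mu S\ket\mu$ lies in the unit disk. If
$Z\neq1$, the line from $1$ through $Z$ meets the unit circle at one other
point. Hence there are a unique $u\in(0,1]$ and a unique $\phi$ modulo $2\pi$
such that
\begin{equation}
Z=1-u+u\,e^{-i\phi}\;,\qquad
P(\nu_\mu\to\nu_\mu)=1-4u(1-u)\sin^2\frac\phi2\;.
\label{def}
\end{equation}
This is Eq.~(\ref{two}) with $\sin^2\vartheta=u$ and with the splitting
$\Delta m^2_{\rm eff}\equiv2E\phi/L$.

For $\Delta m^2_{21}=0$ this is exactly the splitting that a vacuum analysis
of all channels would return at the given $L$ and $E$. Indeed, $\ket a$ then
decouples and $Z=c^2+s^2A$, with $A=\bra bS\ket b$. As is well known
\cite{AMS},
\begin{equation}
P_{ee}=|A|^2\;,\qquad P_{e\mu}=P_{\mu e}=s^2(1-|A|^2)\;,\qquad
P_{\mu\tau}=P_{\tau\mu}=s^2c^2|1-A|^2\;,
\end{equation}
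and unitarity fixes the rest. Since $A=1-(u/s^2)(1-e^{-i\phi})$ and $|A|\le1$,
we have $u\le s^2$. All nine probabilities thus equal their vacuum values with
$t\to\phi$, $c_{13}^2\to u/s^2$ and the same $\theta_{23}$. For
$\Delta m^2_{21}\ne0$ the definition of $\phi$ uses the zero of energy chosen
in Eq.~(\ref{basis}). We shall also give a consequence, Eq.~(\ref{data}), that
involves only the measured probability.

Two general facts will be needed. First, let $\ket{\eta(x)}$ be a smooth unit
vector orthogonal to $\ket e$, with $\ket{\eta(0)}=\ket\mu$. Since
$H\ket\eta=M\ket\eta$, the vector $S(x,0)^\dagger\ket{\eta(x)}$ moves on the
unit sphere of $\mathbb C^3=\mathbb R^6$ with speed $\|i\eta'-M\eta\|$,
whatever the potential. The angle between its end points is at most the length
of its path, and the length is at most the root mean square of the speed.
Therefore
\begin{equation}
\re\bra{\eta(1)}S\ket\mu\ge\cos\ell\quad\text{if }\ell\le\pi\;,\qquad
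\ell\equiv\left[\int_0^1\|i\eta'-M\eta\|^2dx\right]^{1/2}.
\label{len}
\end{equation}

Second, let $H=H_0+Y$, and let $S_0$ be the propagator of $H_0$. Using
Duhamel's formula once from each side gives the exact identity
\begin{align}
S={}&S_0(1,0)-i\int_0^1dx\,S_0(1,x)Y(x)S_0(x,0)\nonumber\\
&-\int_0^1dx\int_0^xdy\,S_0(1,x)Y(x)S(x,y)Y(y)S_0(y,0)\;.
\label{duh}
\end{align}

\section{Atmospheric Neutrinos}

Let $n\ge0$ label the period, $2\pi n<D<2\pi(n+1)$. For $j=n$ and $j=n+1$ we
define
\begin{equation}
\phi_j=D+\frac{\gamma_j^2}{D-2\pi j}\;,\qquad
s^2\gamma_j^2=
\begin{cases}
|cg_a+sg_b|^2 & j=0\;,\\
c^2|g_a|^2+s^2|g_b|^2 & j\ne0\;.
\end{cases}
\label{phij}
\end{equation}
These numbers depend only on the vacuum parameters and on $L/E$, and
$\phi_{n+1}\le D\le\phi_n$.

A simple case shows their meaning. Take $g_a=0$ and the constant potential
given by
\begin{equation}
M_{ee}+v=2\pi j+\frac{|g_b|^2}{D-2\pi j}\;.
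\label{vj}
\end{equation}
The $e$--$b$ block of $H-2\pi j$ then has zero determinant, so the eigenvalues
of $H$ are $0$, $2\pi j$ and $\phi_j$. The first two eigenstates arrive in
phase, and $Z$ has the form (\ref{def}) with $\phi=\phi_j$. It turns out that
no profile goes beyond these two cases.

\medskip\noindent\textit{Main result. Suppose that}
\begin{equation}
2\pi n<\phi_{n+1}\;,\qquad\phi_n<2\pi(n+1)\;.
\label{cond}
\end{equation}
\textit{Then, for any mixing, any $\Delta m^2_{21}$ and every profile $v(x)$,
one has $Z\ne1$, and the phase $\phi$, taken between $2\pi n$ and
$2\pi(n+1)$, satisfies}
\begin{equation}
D-\frac{\gamma_{n+1}^2}{2\pi(n+1)-D}\;\le\;
\frac{\Delta m^2_{\rm eff}L}{2E}\;\le\;D+\frac{\gamma_n^2}{D-2\pi n}\;.
\label{main}
\end{equation}
\textit{The mixing parameter $u$ satisfies}
\begin{equation}
\Bigl|\,u\,|\sin(\phi/2)|-s^2|\sin(D/2)|\,\Bigr|
\le\tfrac14\left(c|g_a|+s|g_b|\right)^2.
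\label{amp}
\end{equation}

To prove this, put $d=D-2\pi j$ and
$\omega_j=(\phi_j-2\pi j)/2=(d^2+\gamma_j^2)/2d$. By Eq.~(\ref{cond}),
$0<\omega_n<\pi$ and $-\pi<\omega_{n+1}<0$. For real $\omega$ choose
\begin{equation}
\ket{\eta(x)}=e^{-i\omega x}\left(c\ket a+s\,e^{-2\pi ijx}\ket b\right).
\end{equation}
Because $j$ is an integer, $\ket{\eta(1)}=e^{-i\omega}\ket\mu$. From
Eq.~(\ref{basis}),
\begin{equation}
\|i\eta'-M\eta\|^2=c^2\omega^2+s^2(\omega-d)^2
+\left|cg_a+sg_be^{-2\pi ijx}\right|^2.
\end{equation}
The last term has mean $s^2\gamma_j^2$, since the interference averages to
zero for $j\ne0$. Equation (\ref{len}) becomes
\begin{equation}
\re\left(e^{i\omega}Z\right)\ge\cos\ell\quad\text{if }\ell\le\pi\;,\qquad
\ell^2=\omega^2-2s^2d\,(\omega-\omega_j)\;.
\label{half}
\end{equation}
For $j=n$ and $\omega_n<\omega<\pi$ we have $\ell<\omega$. Then
$\re(e^{i\omega}Z)>\cos\omega$, and so $Z\ne1$.

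Now set $\omega=\omega_j$, so that $\ell=|\omega_j|<\pi$. Equations
(\ref{def}) and (\ref{half}) give
\begin{equation}
0\le\re\left[e^{i\omega_j}(Z-1)\right]
=2u\,\sin\frac{\phi-2\pi j}{2}\,\sin\frac{\phi_j-\phi}{2}\;.
\label{sign}
\end{equation}
The first sine is positive for $j=n$ and negative for $j=n+1$. Also
$|\phi_j-\phi|<2\pi$, because both phases lie in the same period. Hence
$\phi\le\phi_n$ and $\phi\ge\phi_{n+1}$, which is Eq.~(\ref{main}).

For Eq.~(\ref{amp}), use Eq.~(\ref{duh}) with $Y$ equal to the part of $M$
that connects $\ket e$ to $\ket a$ and $\ket b$. In the $\mu\mu$ element the
first term is $Z_0=c^2+s^2e^{-iD}$ and the second vanishes. The third is at
most $(c|g_a|+s|g_b|)^2/2$ in modulus, because $S(x,y)$ is unitary. Since
$|1-Z|=2u|\sin(\phi/2)|$ and $|1-Z_0|=2s^2|\sin(D/2)|$, the triangle
inequality completes the proof.

\medskip
We next show that the interval is optimal. Consider first
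$\Delta m^2_{21}=0$, and write $\gamma=|g_b|$. The two potentials (\ref{vj})
give the two ends of Eq.~(\ref{main}). Since $Z\neq1$, the phase is continuous
in $v$, so intermediate constant potentials give every value in between.

The hypothesis cannot be weakened in this case. Let $\rho\in(0,\pi]$ be the
distance from $D$ to the nearest multiple of $2\pi$. Each inequality in
Eq.~(\ref{cond}) is equivalent to
\begin{equation}
\gamma^2<\rho\,(2\pi-\rho)\;.
\label{cond0}
\end{equation}
\textit{If Eq.~(\ref{cond0}) fails, two uniform layers can erase the
oscillations completely.} To see this, take a layer of thickness $f$ with
$(M_{ee}+v-D)f=\pm2\sqrt{m^2\pi^2-\gamma^2f^2}$, where $m$ is a positive
integer. Its propagator in the $e$--$b$ block is the identity times
$e^{-iDf\pm i\beta_m(f)}$, with
\begin{equation}
\beta_m(f)=m\pi-\sqrt{m^2\pi^2-\gamma^2f^2}\;.
\end{equation}
Choose $m>\gamma/\pi$ so large that $\beta_m(1)<\rho$. The continuous function
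$\beta_1(f)+\beta_m(1-f)$ is smaller than $\rho$ at $f=0$. If
Eq.~(\ref{cond0}) fails, it is at least $\rho$ at $f=\min(1,\pi/\gamma)$. It
therefore equals $\rho$ for some $f$. For one common choice of sign the two
layers then give $e^{-iD\pm i\rho}=1$, that is $S=1$.

Fixing the sign of $v$ does not narrow the interval. After a rephasing of
$\nu_e$, the profile enters only through $e^{iw(x)}$, where $w=\int_0^xv$, and
$Z$ is continuous in this function in the $L^1$ norm. One can approximate $w$
by a step function, give all jumps the same sign by adding multiples of
$2\pi$, and spread each jump over a thin layer.

For $\Delta m^2_{21}\ne0$, keep the potential (\ref{vj}) and vary $g_a$ with
the other entries of $H$ and with $s$ fixed. Near $g_a=0$, the difference
$\phi-\phi_j$ is an analytic function of the real and imaginary parts of
$g_a$. It vanishes at $g_a=0$ and has a fixed sign by Eq.~(\ref{main}), so it
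has no linear term. \textit{Both ends of the interval are thus reached up to
$O(|g_a|^2)$.}

For $j\ne0$ the remainder is easily made explicit. Let $\phi_j^0$ and
$\omega_j^0$ be the values at $g_a=0$. Since $\phi_j-\phi_j^0$ is quadratic in
$g_a$, the quantity $\re[e^{i\omega_j^0}(Z-1)]$ has no constant or linear
term. Equation (\ref{duh}) with $Y=g_a\ket e\bra a+\mathrm{h.c.}$ then gives
\begin{equation}
2u\left|\sin\frac\phi2\,\sin\frac{\phi-\phi_j^0}{2}\right|
\le\frac{|g_a|^2}{2}\;.
\end{equation}
Near $\phi=\pi$ the measured parameters give $|g_a|\simeq0.045$ and
$u\simeq1/2$. The lower end of Eq.~(\ref{main}) is then optimal to about
$0.1\%$.

\medskip
Let us now apply these results to the first period, in the approximation
$\Delta m^2_{21}=0$ of Ref.~\cite{GKK}. With Eq.~(\ref{oms}), the hypothesis
for $n=0$ is simply $t<2\pi$, and Eq.~(\ref{main}) reads
\begin{equation}
\frac{c_{13}^2\,(2\pi-t)}{2\pi-c_{13}^2t}\;\le\;
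\frac{\Delta m^2_{\rm eff}}{|\Delta m^2_{31}|}\;\le\;1\;.
\label{first}
\end{equation}
Matter can only lower the apparent splitting, for neutrinos and antineutrinos
alike and for either ordering. The upper end is reached in vacuum. The lower
end is reached for $v=2\pi+\phi_1-t$.

We call a point with $\phi=\pi$ a dip. There the oscillating factor in
Eq.~(\ref{def}) is maximal, and every zero of the survival probability is such
a point. The two-generation reading of a dip is
$\Delta m^2_{\rm dip}=2\pi E/L$. By the optimality of Eq.~(\ref{first}), a
given $t<2\pi$ is a dip for some profile exactly when $\phi_1\le\pi\le t$,
that is when
\begin{equation}
t\ge\pi\qquad\text{and}\qquad
\left(t-\frac{3\pi}{2}\right)^2\ge\frac{\pi^2}{4}
\left(1-8\tan^2\theta_{13}\right).
\label{dips}
\end{equation}

Suppose that $|U_{e3}|^2<1/9$, and put
$t_-=\frac\pi2(3-\sqrt{1-8\tan^2\theta_{13}})$. For every profile,
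$\phi\le\pi$ at $t=\pi$ and $\phi\ge\pi$ at $t=t_-$. By continuity in the
energy, every path has a dip with $\pi\le t\le t_-$. By Eq.~(\ref{dips}), all
dips with $t<3\pi/2$ lie in this range, and each point of the range occurs.
The optimal bound for these dips is therefore
\begin{equation}
\frac{2}{3-\sqrt{1-8\tan^2\theta_{13}}}\;\le\;
\frac{\Delta m^2_{\rm dip}}{|\Delta m^2_{31}|}\;\le\;1\;.
\label{dip}
\end{equation}
For $s_{13}^2=0.022$ the left side is $0.955$. It is reached for
$v=3\pi-t_-\simeq1.95\pi$. This is close to the value $2\pi$ that defines the
``magic'' baseline of about $7500$~km \cite{magic}. Thus, to the extent that
the mantle is uniform, the worst case actually occurs in the Earth, for
neutrinos in the normal ordering and antineutrinos in the inverted one.

For $|U_{e3}|^2\ge1/9$, on the other hand, every $t$ in $[\pi,2\pi)$ is a dip
for some constant density. Threefold maximal mixing, with $|U_{e3}|^2=1/3$, is
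in this regime. The lower end of Eq.~(\ref{first}) is then
$(2\pi-t)/(3\pi-t)$. It starts from the factor $2/3$ of Ref.~\cite{HPS} at
small $t$ and falls to $1/2$ at $t=\pi$.

The later periods are less well protected. For $n\ge1$ the maximum of
$(D-2\pi n)(2\pi(n+1)-D)/D^2$ is $1/[4n(n+1)]$. Since
$\gamma=D\tan\theta_{13}$, Eq.~(\ref{cond0}) holds somewhere in period $n$ if
and only if $|U_{e3}|<1/(2n+1)$. With $|U_{e3}|^2=0.022$ this is true for
exactly the first three periods.

\medskip
Finally we restore $\Delta m^2_{21}$. In the first period the upper end is
$\phi_0=(M^2)_{\mu\mu}/M_{\mu\mu}$, so that $2E\phi_0/L$ is a constant. Let
$\lambda_3$ be the eigenvalue of $M$ belonging to $\nu_3$, and let
$\bar\lambda$ be the mean of the other two with weights $|U_{\mu i}|^2$. To
first order in $\Delta m^2_{21}$,
\begin{equation}
\phi_0\simeq(\lambda_3-\bar\lambda)
+\frac{2|U_{\mu3}|^2-1}{|U_{\mu3}|^2}\,\bar\lambda\;.
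\end{equation}
The first term is $|\Delta m^2_{\mu\mu}|L/2E$ \cite{NPZ}, and the second
vanishes for $|U_{\mu3}|^2=1/2$. The lower end $\phi_1$ depends on
$\theta_{23}$ and on the CP phase only through its $|g_a|^2$ term.

Equation (\ref{def}) implies $P(\nu_\mu\to\nu_\mu)\ge\cos^2(\phi/2)$. Hence,
whenever Eq.~(\ref{cond}) holds with $n=0$,
\begin{equation}
P(\nu_\mu\to\nu_\mu)\le p\le1\quad\Longrightarrow\quad
\phi_0\ge2\arccos\sqrt p\;,\quad\phi_1\le2\pi-2\arccos\sqrt p\;.
\label{data}
\end{equation}
This applies at any point, in particular at the actual minimum in energy,
which can differ from $\phi=\pi$ because $u$ varies. As an example, suppose
that a maximally mixed two-generation curve, in its first period, meets the
true probability once on its own falling side and once on its rising side.
Applying Eq.~(\ref{data}) at the two points, we find that its splitting obeys
\begin{equation}
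2E\phi_1/L\;\le\;\Delta m^2\;\le\;2E\phi_0/L\;,
\end{equation}
with the left side evaluated at the second point. The two points may belong to
different paths through the Earth.

\section{Accelerator Neutrinos}

An accelerator beam crosses little matter, and the interval can then be
narrowed. We take $n=0$, assume Eq.~(\ref{cond}), keep both splittings, and
put $\omega=\phi_0/2$.

Let $\ket q=M\ket\mu$, and in Eq.~(\ref{duh}) choose
$H_0=\ket q\bra q/M_{\mu\mu}$. Then $H_0\ket\mu=\ket q$ and
$H_0\ket q=\phi_0\ket q$. It follows that $Y\ket\mu=0$ and
\begin{align}
S_0(y,0)\ket\mu&=\ket\mu-ie^{-i\omega y}\,\frac{\sin\omega y}{\omega}\ket q\;,
\\
\ket{r(x)}&\equiv Y(x)\ket q=M(M-\phi_0)\ket\mu+v(x)M_{e\mu}\ket e\;.
\end{align}
The zeroth- and first-order contributions to $e^{i\omega}(Z-1)$ are purely
imaginary, because $M_{\mu\mu}$ and $\bra qY\ket q$ are real. With
Eq.~(\ref{sign}) we obtain the exact relation
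\begin{align}
2u\sin\frac\phi2\,\sin\frac{\phi_0-\phi}{2}
=\int_0^1dx\int_0^xdy\,&\frac{\sin[\omega(1-x)]\sin(\omega y)}{\omega^2}
\nonumber\\
&\times\re\left[e^{i\omega(x-y)}\bra{r(x)}S(x,y)\ket{r(y)}\right].
\label{sum}
\end{align}
For $y\le x$ the product of sines lies between $0$ and $\sin^2(\omega/2)$.
Therefore
\begin{equation}
0\le2u\sin\frac\phi2\,\sin\frac{\phi_0-\phi}{2}
\le\frac{\sin^2(\omega/2)}{2\omega^2}\left(R+|M_{e\mu}|W\right)^2,
\label{col}
\end{equation}
where $W=\int_0^1|v|\,dx$ measures the column density and
$R=\|M(M-\phi_0)\ket\mu\|$. Near $\phi=\pi$ the measured parameters give
$R\simeq\pi c|g_a|\simeq0.1$. Setting $W=0$, we see that the vacuum phase is
within $0.1\%$ of the upper end of Eq.~(\ref{main}).

For $\Delta m^2_{21}=0$ one has $M^2=tM$, so $R=0$, and the right side of
Eq.~(\ref{col}) becomes
\begin{equation}
\tfrac12\,s_{23}^2\sin^22\theta_{13}\,\sin^2(t/4)\,W^2\;.
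\end{equation}
The shift of the splitting is thus of second order in the density for every
profile. The coefficient is optimal: for a thin layer at $x=1/2$,
Eq.~(\ref{sum}) gives the same expression with $W^2/2$ replaced by $1-\cos W$.

At $t=\pi$ and $s_{13}^2=0.022$, Eq.~(\ref{amp}) gives
$2u\sin(\phi/2)\ge1.89\,s_{23}^2$. The baselines and mean densities of
Ref.~\cite{DP} correspond to $W\simeq0.15$ for T2K and $W\simeq0.72$ for DUNE.
The relative shift of $\Delta m^2_{\rm eff}$ is then below $0.02\%$ and
$0.4\%$, respectively, however the matter is distributed along the beam. These
figures are comparable with the shifts of the minimum found in Ref.~\cite{DP}
for uniform matter, which also contain the effects of $\Delta m^2_{21}$ and of
the energy dependence of the mixing.

\section{Conclusions}

For three neutrinos with arbitrary mixing, we have bounded the two-generation
splitting seen in $\nu_\mu$ disappearance from both sides, for all density
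profiles at once. The interval (\ref{main}) is the exact range for
$\Delta m^2_{21}=0$, and in that case its hypothesis is necessary as well as
sufficient. With both splittings the bound remains rigorous and is optimal up
to second order in $\Delta m^2_{21}$.

The atmospheric conclusion of Ref.~\cite{GKK} therefore extends from vacuum to
arbitrary matter, with an accuracy set by $|U_{e3}|$. In the approximation
used there, the first dip is confined to the range (\ref{dip}) when
$|U_{e3}|^2<1/9$. For the measured mixing it gives the true splitting to within
$4.5\%$. For threefold maximal mixing it has no such protection.

Our results concern probabilities at given $L$ and $E$, with the standard
tree-level matter potential. We have fitted no data, and the numbers quoted are
evaluations of the closed formulas. We have not treated detector resolution or
the solar splitting.

\end{document}
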